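\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}
\usepackage[round]{natbib}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\Rhat}{\widehat{R}}
\newcommand{\Shat}{\widehat{S}}
\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\cost}{\mathsf{cost}}
\DeclareMathOperator{\dist}{\mathsf{dist}}

\title{Parsimonious Online Metric Matching via Movable Servers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
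Shin and Vajanopath showed how to turn a suitable online metric matching algorithm into a \emph{learning-augmented} one that asks for a prediction only once every $k$ rounds. We give a simpler proof of their main theorem, with the same constants. We allow unmatched servers to \emph{move}, which gives an algorithm no extra power, and we move them to the predicted configuration whenever a prediction arrives. The cost between two predictions is then bounded by comparison with a single perfect matching. The Follow-the-Prediction algorithm, its potential function, and the exchange argument of the original proof are no longer needed.
\end{abstract}

\section{Introduction}\label{sec:intro}

In \emph{online metric matching}, $n$ servers occupy known points of a metric space, and $n$ requests appear one after another. Each request must at once be given a server of its own, at a cost equal to the distance between them. The total is compared with the cost of an optimal offline matching $\OPT$. The best deterministic competitive ratio is $2n-1$ \citep{KP93,KMV94}, and the best randomized ratio lies between $\Omega(\log n)$ and $O(\log^2 n)$ \citep{MNP06,BBGN14}.

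Predictions can help to beat these bounds. \citet{ACEPS23} considered \emph{action predictions}, which guess the set of servers that $\OPT$ has used so far. Their Follow-the-Prediction (FtP) algorithm consumes one such guess in every round. \emph{Parsimonious} algorithms, which ask for fewer predictions, were developed for caching by \citet{IKPP22}, and for caching and metrical task systems by \citet{SE24}.

\citet{SV26} obtained parsimonious algorithms for online metric matching. Their main theorem (their Theorem~3.1) starts from a prediction-free algorithm that is \emph{$\gamma$-adherent} and \emph{strongly $\rho$-competitive}, as defined in Section~\ref{sec:prelim}. It yields an algorithm that makes one query every $k$ rounds and pays at most
\[
(1+\gamma+\rho(k-1))\cost(\OPT)+(2+\gamma+\rho(k-1))\,\eta,
\]
where $\eta$ is the total error of the queried predictions.

\paragraph{Our Contributions}
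We give a short proof of this theorem from the triangle inequality alone (Theorem~\ref{thm:main}). For completeness, we also derive its two principal consequences, which are Theorems~1.1 and~1.2 of \citet{SV26}. Throughout, $\log x$ stands for $\max\{1,\log_2 x\}$.

\begin{theorem}\label{thm:det}
For every $k\ge1$, some deterministic algorithm queries only in rounds $k,2k,\ldots$ and pays at most
\[
9\min\{(2k-1)\cost(\OPT)+2k\eta,\ (2n-1)\cost(\OPT)\}.
\]
\end{theorem}

\begin{theorem}\label{thm:rand}
For every $k\ge1$, some randomized algorithm queries only in rounds $k,2k,\ldots$ and pays in expectation at most
\[
\min\{O(\log n\log k)\,(\cost(\OPT)+\eta),\ O(\log^2 n)\cost(\OPT)\}.
\]
\end{theorem}

We keep the idea of \citet{SV26} of restarting the prediction-free algorithm, after each query, on the servers that the prediction leaves free. The obstacle is that some of those servers may already be taken. They deal with it by converting the run into a virtual prediction for every round and passing these to FtP. Their analysis then consists of a potential argument for FtP (their Lemma~3.2), an iterated exchange argument that bounds the optimum of each restarted instance (Lemma~3.3), and separate estimates for virtual and actual predictions (Lemmas~3.4 and~3.5).

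Two changes make the proof simpler. First, we \emph{move} the free servers to the locations that the prediction leaves free, so that the subroutine can serve requests directly. Moves can be eliminated afterwards, just as for lazy $k$-server algorithms \citep{MMS90}. This removes FtP, its potential, and the virtual predictions. Outside the subroutine, the resulting algorithm computes one minimum-cost matching every $k$ rounds, in place of two per round.

Second, we compare each phase between two queries with one perfect matching. It matches the free servers at the start of the phase to the requests of the phase \emph{together with the servers that $\OPT$ keeps for later}. Deleting edges from this matching gives a solution of the restarted instance, so no exchange argument is required. The same matching bounds the move at the end of the phase, by a triangle inequality that plays the role of their Lemma~3.5.

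The proof of the main theorem is entirely contained in Sections~\ref{sec:prelim}, \ref{sec:move} and~\ref{sec:meta}. Appendix~\ref{app:rel} covers other related work. Appendices~\ref{app:comb} and~\ref{app:sub} are used only to deduce Theorems~\ref{thm:det} and~\ref{thm:rand}.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Online Metric Matching}
Let $(V,d)$ be the metric, $S$ the multiset of $n$ servers, and $r_t$ the request of round $t$. We write $+$ and $-$ for the sum and difference of multisets. For multisets $A,B$ of equal size, $\dist(A,B)$ is the minimum cost of a perfect matching between them. We need three standard properties.

\begin{fact}\label{fact:dist}
Whenever the distances below are defined,
\begin{enumerate}
\item[(a)] $\dist(A,B)\le\dist(A,C)+\dist(C,B)$;
\item[(b)] $\dist(A+C,B+C)=\dist(A,B)$;
\item[(c)] $\dist(S-A,S-B)=\dist(A,B)$ for $A,B\subseteq S$.
\end{enumerate}
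\end{fact}
\begin{proof}
For (a), compose the two matchings. For (b), matching $C$ to itself gives ``$\le$''. For ``$\ge$'', it suffices to treat $C=\{c\}$. If the two added copies of $c$ are matched together, delete that edge. Otherwise, replace their two edges $(a,c)$ and $(c,b)$ by $(a,b)$, which costs no more. For (c), use (b) to add $A+B$ to both arguments on the left and then to cancel $S$.
\end{proof}

\paragraph{Parsimonious Action Predictions}
Let $o_t$ be the server of $r_t$ in $\OPT$, and let $O_t:=\{o_1,\ldots,o_t\}$. A query in round $t$, made before serving $r_t$, returns some $P_t\subseteq S$ of size $t$. Its error is $\eta_t:=\dist(P_t,O_t)$. The total error of a set $Q$ of query rounds is $\eta(Q):=\sum_{t\in Q}\eta_t$. The sets $P_0=\emptyset$ and $P_n=S$ are known without a query, and $\eta_0=\eta_n=0$. As usual, the requests and predictions do not depend on the algorithm's random choices.

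\paragraph{Adherence and Strong Competitiveness}
For $|\Rhat|\le|G|$, let $m(G,\Rhat)$ be the minimum cost of matching all of $\Rhat$ to distinct members of $G$.

\begin{definition}[\citealp{SV26}]\label{def:sub}
Run an algorithm $\cA$ with servers $G$ on a sequence $\Rhat$ of $t\le|G|$ requests. Let $\Shat\subseteq G$ be the servers it has used, and let $\cost(\cA)$ be what it has paid. The algorithm is \emph{$\gamma$-adherent} if the first inequality below always holds, and \emph{strongly $\rho$-competitive} if the second does:
\[
\E[\dist(\Shat,\Rhat)]\le\gamma\, m(G,\Rhat),
\qquad
\E[\cost(\cA)]\le\rho(t)\, m(G,\Rhat).
\]
\end{definition}

The original definition of adherence has no expectation, so it implies ours. We take $\rho$ to be nondecreasing; Remark~\ref{rem:mono} shows that this loses nothing.

\section{Algorithms}\label{sec:alg}

The goal of this section is the following theorem.

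\begin{theorem}[\citealp{SV26}, Theorem~3.1]\label{thm:main}
Let $\cA$ be $\gamma$-adherent and strongly $\rho$-competitive, let $k\ge1$, and put $\beta:=\gamma+\rho(k-1)$. Some online algorithm queries only in the rounds $Q=\{k,2k,\ldots,\lfloor n/k\rfloor k\}$ and outputs a perfect matching of expected cost at most
\[
(1+\beta)\cost(\OPT)+(2+\beta)\,\eta(Q).
\]
It is deterministic if $\cA$ is.
\end{theorem}

The proof uses the two properties of $\cA$ only on runs with at most $k-1$ requests. For $k=1$, the subroutine is never called and any $\beta\ge0$ will do.

Section~\ref{sec:move} introduces movable servers, Section~\ref{sec:meta} gives the algorithm and its analysis, and Section~\ref{sec:apply} derives the two consequences.

\subsection{Movable Servers}\label{sec:move}

An algorithm \emph{with moves} may at any time move a free server to another point, paying the distance moved. To match a request, it pays the distance from the \emph{current} position of the chosen server. In particular, it can move its free servers from positions $A$ onto positions $B$ at cost $\dist(A,B)$.

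\begin{lemma}\label{lem:lazy}
An online algorithm with moves can be simulated by an ordinary online algorithm at no greater cost.
\end{lemma}
\begin{proof}
Carry out the moves only in memory, and give each request the same server. The moves of a server, followed by its matching edge, form a walk from its original position to its request. The algorithm with moves pays the length of this walk, whereas the simulation pays the distance between its ends.
\end{proof}

\subsection{The Meta-Algorithm}\label{sec:meta}

Split the rounds into \emph{phases} of $k$ consecutive rounds, the last one possibly shorter. Algorithm~\ref{alg:main} keeps the following invariant: when the phase with rounds $a+1,\ldots,b$ begins, the free servers stand at $S-P_a$.

\begin{algorithm}[ht]
\caption{Moving to the prediction}\label{alg:main}
\begin{algorithmic}[1]
\FOR{each phase, with rounds $a+1,\ldots,b$}
\STATE Serve $r_{a+1},\ldots,r_{b-1}$ by a fresh run of $\cA$ on the servers standing at $S-P_a$
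\STATE In round $b$, obtain $P_b$ and move the free servers onto $\{r_b\}+(S-P_b)$ at minimum cost
\STATE Match $r_b$, at no cost, with the server moved onto it
\ENDFOR
\end{algorithmic}
\end{algorithm}

The move is possible because there are $n-b+1$ free servers and equally many target positions. Once $r_b$ is matched, the invariant holds for the next phase. Since $b\in Q$ or $b=n$, no query outside $Q$ is needed.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:lazy}, it suffices to bound the cost of Algorithm~\ref{alg:main}. Fix a phase. The subroutine gets the servers $G:=S-P_a$ and the requests $\Rhat:=\{r_{a+1},\ldots,r_{b-1}\}$; let $\Shat\subseteq G$ be the servers it uses. Put
\[
X:=\{r_b\}+(S-O_b),\qquad D:=\dist(G,\Rhat+X).
\]
Thus $X$ is the target of the move under an exact prediction. By Fact~\ref{fact:dist}(b,c), the actual target is at distance $\eta_b$ from $X$. By Fact~\ref{fact:dist}(a,b), the move therefore costs at most
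\[
\dist(G-\Shat,X)+\eta_b
=\dist(G,\Shat+X)+\eta_b
\le D+\dist(\Rhat,\Shat)+\eta_b.
\]
The matching that defines $D$ matches $\Rhat$ to distinct members of $G$, so $m(G,\Rhat)\le D$. Hence, by Definition~\ref{def:sub}, the expected cost of the phase is at most
\begin{equation}\label{eq:phase}
\E\big[\cost(\cA)+\dist(\Rhat,\Shat)\big]+D+\eta_b\le(1+\beta)D+\eta_b.
\end{equation}

To bound $D$, note that $\dist(G,S-O_a)=\eta_a$ by Fact~\ref{fact:dist}(c). We can match $S-O_a$ to $\Rhat+X$ by sending $o_t$ to $r_t$ for $a<t\le b$ and leaving $S-O_b$ in place. Thus
\begin{equation}\label{eq:D}
D\le\eta_a+\sum_{t=a+1}^{b}d(o_t,r_t).
\end{equation}
Substitute \eqref{eq:D} into \eqref{eq:phase} and sum over the phases. As $\eta_0=\eta_n=0$, the terms $\eta_a$ add up to $\eta(Q)$, and so do the terms $\eta_b$. The total is at most $(1+\beta)(\cost(\OPT)+\eta(Q))+\eta(Q)$.
\end{proof}

\begin{remark}\label{rem:mono}
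Like the original proof, ours uses the monotonicity of $\rho$ only for a last phase with $\ell<k$ rounds. Padding avoids this. Let $Z$ consist of $k-1-\ell$ copies of a point of $G$. Start $\cA$ on $G+Z$ and feed it $Z$ as dummy requests, for which it uses some servers $Y$. Move the real servers onto $G+Z-Y$. By Fact~\ref{fact:dist}(b), this costs $\dist(Y,Z)$, which is at most what $\cA$ has paid. Then let $\cA$ serve all $\ell$ real requests. It has now served exactly $k-1$ requests, with optimum $\dist(G+Z,\Rhat+X+Z)=D$. So the phase costs at most $\rho(k-1)D$ in expectation, which is within the bound \eqref{eq:phase}.
\end{remark}

\subsection{Applications}\label{sec:apply}

As in \citet{SV26}, it remains to choose a subroutine and to protect against bad predictions. The next two lemmas are proved in Appendices~\ref{app:comb} and~\ref{app:sub}.

\begin{lemma}\label{lem:comb}
Any two online matching algorithms $\cA$ and $\cB$ can be combined into one that pays at most $9\min\{\cost(\cA),\cost(\cB)\}$ for every outcome of their random choices. The combination uses no further randomness or queries.
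\end{lemma}

\begin{lemma}\label{lem:sub}
In every metric, for at most $n$ servers, there are
\begin{enumerate}
\item[(a)] a deterministic algorithm that is $1$-adherent and strongly $(2t-1)$-competitive;
\item[(b)] a randomized algorithm that is strongly $O(\log n\log t)$-competitive.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorems~\ref{thm:det} and~\ref{thm:rand}]
With subroutine (a), Theorem~\ref{thm:main} applies with $\beta=2k-2$. For subroutine (b), note that $\dist(\Shat,\Rhat)\le\cost(\cA)$ always holds. On runs with at most $k-1$ requests we may therefore take $\gamma=\rho(k-1)$, which gives $\beta=O(\log n\log k)$. In each case, use Lemma~\ref{lem:comb} to combine the resulting algorithm with the subroutine run on the whole instance. The latter has competitive ratio $2n-1$ or $O(\log^2n)$, respectively. Finally, the expectation of a minimum is at most the minimum of the expectations.
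\end{proof}

\section{Conclusion}

With movable servers, the theorem of \citet{SV26} reduces to the two estimates \eqref{eq:phase} and~\eqref{eq:D} for a single phase. The argument never uses the optimality of $\OPT$, so it applies to any benchmark matching, with errors measured against that matching. For nondecreasing $\rho$, it also applies to any fixed query schedule whose phases have at most $k$ rounds.

We have not addressed their question of whether the factor $\log n$ can be removed from the first bound of Theorem~\ref{thm:rand}. By Section~\ref{sec:apply}, a strongly $O(\log t)$-competitive algorithm for general metrics would suffice, with no separate adherence guarantee.

\appendix

\section{Further Related Work}\label{app:rel}

\paragraph{Relaxed Models}
Lemma~\ref{lem:lazy} is the matching version of the laziness observation of \citet{MMS90}. Relaxations that can be simulated at no loss have been used for matching before. \citet{BBGN14} allow certain paid reassignments of matched requests, and \citet{GRV26} develop that framework further. The relaxation used here acts on the free servers instead.

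\paragraph{Matching with Predictions}
\citet{Ali26} studies the tradeoff between consistency and robustness when every request comes with a prediction. That work uses the distance between sets of free servers both as a potential and as a bound on the cost of switching algorithms. It does not treat parsimonious queries. We know of no earlier proof of Theorem~\ref{thm:main} other than the original one. \citet{SV26} also give lower bounds and experiments, which we do not revisit.

\section{Combination Algorithm}\label{app:comb}

We use the doubling method of \citet{FRR94}, which was applied to matching by \citet{ACEPS23} and \citet{SV26}. With movable servers, a switch between algorithms is a single move.

\begin{proof}[Proof of Lemma~\ref{lem:comb}]
By Lemma~\ref{lem:lazy}, we may use moves. Simulate both algorithms and follow one at a time, keeping our free servers at the positions of its free servers. Suppose that after some round the two algorithms have used the servers $S_{\cA}$ and $S_{\cB}$ for the requests $R$. By Fact~\ref{fact:dist}, a switch at this moment costs
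\[
\dist(S-S_{\cA},S-S_{\cB})\le\dist(S_{\cA},R)+\dist(R,S_{\cB}).
\]
It is thus covered if we pay an algorithm's cost so far whenever we join it or leave it.

As long as some algorithm has cost zero, counting the current request, follow such an algorithm. Nothing is paid for this. Once both costs are positive, choose the unit of length so that the smaller is $1$, and start stage $i=1$. In stage $i$ we follow $\cC_i$, which is $\cA$ for odd $i$ and $\cB$ for even $i$. Before serving a request, increase $i$ until the cost of $\cC_i$, counting that request, is at most $2^i$.

If stage $i$ serves any request, then joining and following $\cC_i$ cost at most $2^i$ together, and leaving it costs at most $2^i$. Skipped stages cost nothing. Let $c\ge1$ be the final cost of the cheaper algorithm, and let $j$ be the first stage assigned to that algorithm with $2^j\ge c$. We never pass stage $j$, so we pay at most $c$ for it. Moreover $2^{j-2}\le c$, by the minimality of $j$ if $j\ge3$ and by $c\ge1$ otherwise. The total is at most
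\[
c+2\sum_{i=1}^{j-1}2^i\le c+2^{j+1}\le9c.\qedhere
\]
\end{proof}

\section{Adherence and Strong Competitiveness of the Subroutines}\label{app:sub}

Let $G$ be the servers, $R_t$ the first $t$ requests, and $m_t:=m(G,R_t)$. Note that $0=m_0\le m_1\le\cdots$.

\subsection{Deterministic Algorithm}

We use the following classical property of minimum-cost matchings \citep{KP93,KMV94}: one can choose online distinct servers $s_1,s_2,\ldots$ of $G$ such that $S_t:=\{s_1,\ldots,s_t\}$ satisfies $\dist(S_t,R_t)=m_t$ for every $t$. The algorithm and the estimate below come from the same papers.

\begin{proof}[Proof of Lemma~\ref{lem:sub}(a)]
Match $r_t$ with $s_t$. This is $1$-adherent by the choice of $S_t$. By Fact~\ref{fact:dist},
\[
d(s_t,r_t)=\dist(S_t,S_{t-1}+\{r_t\})\le\dist(S_t,R_t)+\dist(R_{t-1},S_{t-1})=m_t+m_{t-1}.
\]
Hence the first $t$ requests cost at most $(2t-1)m_t$.
\end{proof}

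\subsection{Randomized Algorithm}

A \emph{$2$-HST} is a rooted tree in which the edges from a node $v$ to its children have a common length $w_v$, and $w_c\le w_v/2$ for every internal child $c$ of $v$. Any two leaves below $v$ are within distance $4w_v$. \citet{FRT04} map the points of any $N$-point metric to the leaves of a random $2$-HST so that no distance shrinks and each distance grows by a factor $O(\log N)$ in expectation.

The algorithm below is a node-by-node variant of that of \citet{BBGN14}; see \citet{KPS23} for a related reduction to uniform metrics. That the harmonic sum in such an analysis needs only $t$ terms was observed by \citet{SV26}. Write $H_t:=1+\frac12+\cdots+\frac1t$.

\begin{lemma}\label{lem:hst}
For servers and requests at the leaves of a $2$-HST, there is a strongly $4(1+H_t)$-competitive algorithm.
\end{lemma}
\begin{proof}
Let $G_v$ be the servers below node $v$. Each node keeps its own set of \emph{marked} servers of $G_v$, initially empty. A request walks from its leaf to the root, carrying at most one \emph{candidate} server, initially none. At each node $v$, including its leaf, it does the following.
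\begin{enumerate}
\item If it has no candidate, or its candidate is marked at $v$, it \emph{draws} a new one uniformly from the servers of $G_v$ not marked at $v$. If there are none, it goes on without a candidate.
\item It marks its candidate, if any, at $v$.
\end{enumerate}
The request is matched to the candidate it holds after the root. This is feasible, since the servers marked at the root are exactly those in use. If the final candidate was drawn at $v$, the cost is at most $4w_v$, or zero if $v$ is a leaf.

Consider the first $t$ requests and an internal node $v$. Let $a_v$ of them reach $v$ without a candidate. A child $c$ marks a new server on every visit until $G_c$ is exhausted. So if $t_c$ requests lie below $c$, then $a_v=\sum_c\max\{0,t_c-|G_c|\}$, summed over the children of $v$. Any matching of $R_t$ into $G$ sends at least this many requests over the edges between $v$ and its children. Therefore $\sum_v w_va_v\le m_t$.

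It remains to show that $v$ makes at most $(1+H_t)a_v$ draws in expectation. Fix the random choices at the proper descendants of $v$. This fixes the sequence of arrivals at $v$. Apart from the $a_v$ arrivals without a candidate, they carry candidates $x_1,\ldots,x_q$. These are distinct, because a child passes on a server only when it first marks it. In particular, $q\le\min\{t,|G_v|\}$.

Just before $x_j$ arrives, $x_1,\ldots,x_{j-1}$ are all marked at $v$. Each arrival marks at most one server, so at most $a_v$ of the other $|G_v|-j+1$ servers are marked. Up to this moment, $v$ has treated those other servers symmetrically. Hence $x_j$ is already marked with probability at most $a_v/(|G_v|-j+1)\le a_v/(q-j+1)$. Summing over $j$, and adding the arrivals without a candidate, gives at most $(1+H_t)a_v$ draws in expectation. The expected cost is thus at most $\sum_v4w_v(1+H_t)a_v\le4(1+H_t)m_t$.
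\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sub}(b)]
Following \citet{MNP06}, shift each request to the nearest location in $G$. The first $t$ shifts have total length at most $m_t$, so the shifted requests can be matched into $G$ at cost at most $2m_t$. Embed the at most $n$ locations of $G$ into a random $2$-HST, where this matching has expected cost $O(\log n)\,m_t$. Run the algorithm of Lemma~\ref{lem:hst} on the shifted requests. Since the embedding shrinks no distance, the expected cost in the original metric is at most
\[
m_t+4(1+H_t)\,O(\log n)\,m_t=O(\log n\log t)\,m_t.\qedhere
\]
\end{proof}

\end{document}
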